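# Clustering of Growing Scale-Free Networks across the Small World Cross-over

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growing network of Klemm and Eguíluz passes from a highly clustered graph to the Barabási–Albert model as the fraction $\mu$ of random links rises from 0 to 1. Its clustering coefficient has been calculated at these two end points. We prove a closed formula for all $0<\mu<1$, with an error $O(1/m)$ uniform in $\mu$, where $m$ is the number of links per new node. For every $m\ge2$, the clustering of nodes of degree $k$ decays with an exponent that moves continuously from 1 to 2. The transitivity is positive exactly when $\mu>1/(m+1)$, and tends to $3\mu(1-\mu)^4/(2-\mu)$ for large $m$.

---

Social, biological and technological networks often combine short paths, a broad distribution of degree and an abundance of triangles [1,2]. Let node $l$ have degree $k_l$ and lie in $T_l$ triangles, and put $C_l=2T_l/[k_l(k_l-1)]$. Three measures of clustering are in common use: (A) The clustering coefficient $C$ is the mean of $C_l$ over all $N$ nodes. (B) The clustering spectrum $c(k)$ is its mean over the nodes of degree $k$. (C) The transitivity is $C_\triangle=2\sum_lT_l/\sum_lk_l(k_l-1)$.

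In this Letter we determine all three for the model of Klemm and Eguíluz [3], which mixes node deactivation [4] with a fraction $\mu$ of preferential links. Ref. [3] found $C\to5/6$ for $\mu=0$ and large $m$, and $C\sim(\ln N)^2/N$ for $\mu=1$. The range in between, where the network is both clustered and small, was simulated. The case $\mu=1$ has been refined in mean-field theory [5] and treated rigorously for the transitivity [6]. For $\mu=0$, Vázquez et al. [7] studied $c(k)$ and showed that the degree distribution used in Ref. [3] holds only as $m\to\infty$. The closest work on intermediate $\mu$ is that of Tian et al. [8]. They treat a variant in which at most one link per node is redirected, approximately and to first order in the perturbation, taking the normalization of the deactivation rule to be constant. We make no such assumption.

In a broad class of preferential attachment models with triangle formation, $c(k)$ decays as $1/k$, and the transitivity vanishes when the degrees have infinite variance [9,10]. A spectrum with tunable exponent in $[0,2]$ has been obtained in a static model of overlapping layers [11]. Here a variable exponent arises from growth alone.

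We recall the model. Fix $m\ge2$ and $0<\mu<1$, and write $q=1-\mu$. Start from the complete graph on $m+1$ nodes, $m$ of them active. A step has three stages. (i) A new node brings one link for each active node. Independently, each link is *local* with probability $q$ and ends at that active node, or else is *random* and ends at a node drawn in proportion to its degree. (ii) The new node is activated. (iii) One of the $m+1$ active nodes is deactivated, node $i$ with probability
$$p_i=H/k_i,\qquad H=\Big(\sum_{j\ \rm active}1/k_j\Big)^{-1}.\tag{1}$$
Degrees count parallel links, and a triangle is a set of three pairwise adjacent nodes. All degrees are at least $m$, so $p_i\ge1/(k_i+1)$. A node is born with at most $\binom m2$ triangles and gains at most $m-1$ with each further link, so $T_l\le mk_l$. Put
$$\alpha=\frac1q+1-\frac1m,\qquad\theta=\frac2\mu .$$

Our results are the following. As $N\to\infty$, the quantities $C$, $c(k)$ and $C_\triangle$ converge in probability to constants, denoted by the same letters.

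(A) We have $C>0$, and there is an absolute constant $A$ such that for all $m$ and $\mu$
$$\left|\,C-\frac{(1-\mu)^3(2-\mu)(5-2\mu)}{(1+\mu)(3-2\mu)(4-3\mu)}\right|\le\frac Am.\tag{2}$$

(B) Let $\mu_1<\mu_2$ be the points at which the increasing function $\alpha-\theta$ of $\mu$ equals 0 and 1. For each $m$, as $k\to\infty$,
$$c(k)\ \begin{cases}\sim\dfrac{2(m-1)q^2(\theta-\alpha)}{\theta-\alpha+1}\,k^{-1},&\mu<\mu_1,\\[2mm] \asymp (k\ln k)^{-1},&\mu=\mu_1,\\ \asymp k^{-1-(\alpha-\theta)},&\mu_1<\mu<\mu_2,\\ \asymp k^{-2}\ln k,&\mu=\mu_2,\\ \asymp k^{-2},&\mu>\mu_2.\end{cases}\tag{3}$$
Here $\sim$ means that the ratio tends to 1, and $\asymp$ that it stays between positive constants. As $m\to\infty$, $\mu_1\to2-\sqrt2$ and $\mu_2\to2/3$.

(C) We have $C_\triangle>0$ if and only if $\mu>1/(m+1)$, and
$$\lim_{m\to\infty}C_\triangle=\frac{3\mu(1-\mu)^4}{2-\mu}.\tag{4}$$

The fraction in (2) equals $5/6$ at $\mu=0$, is about $0.58$ at $\mu=0.1$, and vanishes like $\frac32(1-\mu)^3$ at $\mu=1$. The transitivity behaves quite differently. It is zero for the smallest $\mu$, where $C$ is large, and (4) has its maximum at $\mu=(5-\sqrt{17})/4\approx0.22$.

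The rest of the Letter proves these statements. We first describe the life of an active node, then pass to $N\to\infty$, and finally derive (B), (A) and (C) in turn. "Drift" means the conditional expectation of the change in one step. Until we reach (A), implied constants may depend on $m$ and $\mu$.

Consider first the *reduced model*, in which random links are left dangling. They count towards the degree $m$ of the new node but reach nobody. Its state lists the active nodes in order of birth, with their degrees, their triangle numbers $T_i\le mk_i$ and the links among them. Only finitely many states have degrees below a given bound.

From any state, $2m$ steps in which all links are local and the oldest node is deactivated lead to one fixed state $o$. For $1<s<1/q$, the bound $p_i\ge1/(k_i+1)$ shows that $\sum_ik_i^s$ has drift at most $-1$ outside a finite set of states. By Foster's criterion [12], the chain has a unique stationary law, and time averages converge from every state. We take it to be stationary unless stated otherwise.

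Let $\Lambda$ be the number of deactivation rounds that a node survives, the round at its birth being round 0. Let $K$ and $T$ be its degree and triangle number at deactivation, with joint law $\nu$. The first $N$ nodes born and the first $N$ deactivated differ in at most $m$ nodes, so $\nu$ is also the law for the node deactivated in a given step. That node has mean degree $\sum_ip_ik_i=(m+1)H$. Each step begins with $m$ active nodes and adds on average $m+qm$ to the degrees. Hence, as in Little's law [13],
$$\mathbb E\Lambda=m,\qquad\mathbb EH=\frac{(1+q)m}{m+1}.\tag{5}$$

Now tag one node. As long as it survives, the other $m-1$ active nodes follow the *cavity chain*. Each gains a link with probability $q$, a newcomer of degree $m$ joins, and one of these $m$ nodes is removed with probability $Y/k_i$. Here $Y=(\sum_i1/k_i)^{-1}$ lies in $[1,m]$.

We may therefore run the cavity chain forever, draw independently the degrees $\kappa_j=m+\mathrm{Bin}(j,q)$ of the tagged node, and deactivate it in round $j$ with probability $Y_j/(\kappa_j+Y_j)$. Thus
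$$\Pr(\Lambda>n)=\mathbb EW_n,\qquad W_n=\prod_{j=0}^n(1+Y_j/\kappa_j)^{-1}.\tag{6}$$
Round 0 is exceptional, since $Y_0$ refers to the $m$ older nodes. The factor with $j=0$ equals $1-H_0/m$.

We shall use two binomial estimates. If $Z$ is an integer at least $m$ plus a binomial variable, and $z=\mathbb EZ$, then $\mathbb Ex^{Z-1}\le e^{-(z-1)(1-x)}$ for $0\le x\le1$. Integrating against $1$ and $1-x$ gives
$$\mathbb E\frac1Z\le\frac1{z-1},\qquad\frac1{z^2}\le\mathbb E\frac1{Z^2}\le\frac{1+1/m}{(z-1)^2},\tag{7}$$
the lower bound being Jensen's inequality.

The total degree of the cavity chain has drift $m(h-\mathbb EY)$, where $h=1+q(m-1)/m=q\alpha$. We also need a bounded substitute for the total degree. For $R\ge m$ let
$$\psi(k)=\min\{1,(k/R)^\mu\},\qquad f(k)=k(1-\psi(k)),\qquad\varepsilon=\psi(m).$$
Let $V=m^{-1}\sum_if(k_i)$, summed over the cavity chain, so that $0\le V\le R$. We have $f'\ge1-(1+\mu)\psi$ and $\psi(k+1)\le\psi(k)+\varepsilon$. A node of degree $k$ therefore contributes at least
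$$q-(1-\mu^2)\psi(k+1)-(1-\psi(k))\,\mathbb EY\ \ge\ q-\mathbb EY-\varepsilon$$
to the drift of $mV$, because $Y\ge1$. The newcomer contributes $(1-\varepsilon)(m-\mathbb EY)$. Adding up,
$$\text{drift of }V\ \ge\ h-\mathbb EY-2\varepsilon.\tag{8}$$
Sum (8) over $L$ steps with $R=m\sqrt L$, and sum also the drift of the total degree. This gives
$$hL-O(L^{1-\mu/2})\le\sum_{j=1}^L\mathbb EY_j\le hL+\frac{\text{initial total degree}}m.\tag{9}$$
The lower bound is uniform in the initial state.

Inequality (8) also controls the moments of the degree. Fix $1<s<\alpha$, take $6\varepsilon\le h-sq$, and set $R=m\varepsilon^{-1/\mu}$. Let $k_0=\lceil MR\rceil$, with $M$ large in terms of $s$ and $\varepsilon$. To a tagged active node of degree $k\ge k_0$ assign
$$U=k^s-(1-\varepsilon)k^{s-1}V\in[(1-\varepsilon)k^s,k^s],$$
and set $U=0$ at deactivation. Its drift has three parts.

- The growth of $k^s$ gives at most $(sq+\varepsilon)k^{s-1}$.
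- The second term of $U$ gives at most $-(1-\varepsilon)(h-\mathbb EY-2\varepsilon)k^{s-1}$, by (8).
- Deactivation removes at least $(1-R/k)(1-m/k)k^{s-1}\mathbb EY\ge(1-\varepsilon)k^{s-1}\mathbb EY$.

The terms in $\mathbb EY$ cancel and $h\le2$, so the drift is at most $-\varepsilon k^{s-1}$. The sum of $k^{s-1}$ over all steps after the degree reaches $k_0$ thus has mean at most $k_0^s/\varepsilon$. It follows that $\mathbb EK^s\le(1+2/\varepsilon)k_0^s$. In particular,
$$\limsup_{m\to\infty}\mathbb E(K/m)^s<\infty\qquad\text{for fixed }\mu\text{ and }s<1+1/q.\tag{10}$$

Let us return to the full model, and assume also $s<\theta$. With $t$ nodes present, a node of degree $k$ receives on average $\mu k/(2t-m-1)$ random links, and at most $m$ links in all. For large $t$ this adds at most $(1+\varepsilon)k^ss/(\theta t)$ to the first part of the drift. Random links change (8) by only $O(1/t)$, because $f$ vanishes beyond $R$. For an inactive node, $k^s$ has drift at most $(1+\varepsilon)k^ss/(\theta t)+O(1/t)$.

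Let $\Psi_t$ be the sum of $U$ over the active nodes of degree at least $k_0$, plus $\varepsilon/(8m)$ times the sum of $k^s$ over the inactive nodes. Deactivation of a node of degree $k\ge k_0$ adds on average at most $\varepsilon k^{s-1}/4$ to the second sum. Active nodes of smaller degree contribute $O(1)$. For small $\varepsilon$ there is thus a $\lambda<1$ such that
$$\text{drift of }\Psi_t\ \le\ O(1)+\frac\lambda t\Psi_t-\frac\varepsilon2\sum_{i\ \rm active}k_i^{s-1}.$$
Dropping the last term gives $\mathbb E\Psi_t=O(t)$. Keeping it and summing over $t$, we obtain for $1<s<\min(\alpha,\theta)$
$$\mathbb E\sum_{l\le N}k_l^s=O(N),\qquad\sum_{t\le N}\mathbb E\sum_{i\ \text{active at }t}k_i^{s-1}=O(N).\tag{11}$$

We can now let $N\to\infty$. Call a triangle *regular* if it was closed by two local links of its youngest node. A random link hits a neighbor of an active node with probability $O(k_{\max}\sum_{\rm active}k_i/t)$. Two random links hit adjacent nodes with probability $O(t^{-2}\sum_{\text{links }uv}k_uk_v)=O(k_{\max}/t)$, since each node is the younger end of at most $m$ links. By (11), $k_{\max}=o(t)$ in probability, and the active degrees are tight on time average. Hence the expected number of irregular triangles is $o(N)$, and we may ignore them.

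Take a window of $L$ steps that starts at time $t$ with all active degrees below a fixed bound. During the window the active nodes can be coupled to the reduced model, with failure probability $O(1/t)$. For large $L$, the ergodic theorem applies uniformly to the finitely many starting states. By (11), the fraction of windows that violate the bound is small when the bound is large. Averaging over windows, the fraction of steps that deactivate a node of degree $d$ with $\tau$ triangles tends to $\nu(d,\tau)$ in $L^1$.

We next use a master equation [14]. Fix $\tau$, and let $n_t(d)$ count the inactive nodes of degree $d$ with $\tau$ regular triangles. Then
$$n_{t+1}(d)-n_t(d)=a_t+\frac{(d-1)n_t(d-1)-d\,n_t(d)}{\theta t}+\Delta_t+O(1/t).$$
Here $a_t$ indicates the deactivation of such a node, and the $\Delta_t$ are bounded martingale differences. If $x_{t+1}=(1-\beta/t)x_t+y_t$ with $\beta>0$, and $N^{-1}\sum_{t\le N}y_t\to y$ in $L^1$, then summation by parts gives $x_N/N\to y/(1+\beta)$. By induction on $d$, therefore, $n_N(d)/N\to P(d,\tau)$, where
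$$(\theta+d)P(d,\tau)=\theta\nu(d,\tau)+(d-1)P(d-1,\tau).$$
The solution is
$$P(d,\tau)=\frac{\theta\,\Gamma(d)}{\Gamma(d+\theta+1)}\sum_{k\le d}\nu(k,\tau)\frac{\Gamma(k+\theta)}{\Gamma(k)}.\tag{12}$$

The same equation describes a pair $(D,T)$, where $D$ grows from $K$ as a Yule process with birth rate $\mu k/2$ during an independent exponential time of mean one. So $P$ is a probability law. The functions $k$, $k(k+1)$ and $1/[(k-1)(k-2)]$ are eigenfunctions of the Yule generator, with eigenvalues $\mu/2$, $\mu$ and $-\mu$. Hence $\mathbb ED=2m$ and
$$\mathbb E[D(D+1)\mid K]=\frac{K(K+1)}q,\qquad\mathbb E\Big[\frac1{(D-1)(D-2)}\,\Big|\,K\Big]=\frac1{(1+\mu)(K-1)(K-2)},\tag{13}$$
the latter for $K\ge3$. Since $C_l\le1$, the limits of $C$ and $c(d)$ exist and equal
$$C=\mathbb E\frac{2T}{D(D-1)},\qquad c(d)=\frac2{d(d-1)}\,\frac{\mathbb E[T\,\Gamma(K+\theta)/\Gamma(K);K\le d]}{\mathbb E[\Gamma(K+\theta)/\Gamma(K);K\le d]}.\tag{14}$$
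The state $o$ has positive probability and contains a node with a triangle, so $C>0$.

We turn to the spectrum (B), which depends on the joint tail of $K$ and $T$. We claim that
$$\mathbb EW_n^2=O(n^{-2\alpha}),\qquad\mathbb EW_n\ge\text{const}\cdot n^{-\alpha}.\tag{15}$$
Cut time into blocks $i^2<j\le(i+1)^2$. The sum $X_i$ of $2Y_j/(qj)$ over block $i$ is $O(1/i)$. By (9), conditionally on the past,
$$\mathbb Ee^{-X_i}\le1-4\alpha/i+O(i^{-1-\mu/2}).$$
Multiplying over the blocks gives $\mathbb E\exp(-2\sum_{j=1}^nY_j/(qj))=O(n^{-2\alpha})$.

Let $J$ be the last $j$ with $\kappa_j>m+qj+j^{2/3}$, or 1 if there is none. It is independent of the cavity chain and has all moments, by Hoeffding's inequality. For $j>J$ we have $\ln(1+Y_j/\kappa_j)\ge Y_j/(qj)-O(j^{-4/3})$. Therefore $W_n\le O(J^{m/q})\exp(-\sum_{j=1}^nY_j/(qj))$, which proves the first claim.

For the second, restrict to the event that the state before the birth is $o$. On it, (7), the upper bound in (9) and summation by parts give $\mathbb E\sum_{j=1}^nY_j/\kappa_j\le\alpha\ln n+O(1)$. Jensen's inequality completes the proof of (15).

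Foster's criterion applies to the cavity chain as well, even if each node carries a flag saying whether it is linked to the tagged node. By (9), the time average of $Y_j$ tends to $h$. Also $\kappa_j/j\to q$. Hence $W_{\lfloor yn\rfloor}/W_n\to y^{-\alpha}$ almost surely for $y>1$. With (15) and the Cauchy–Schwarz inequality, this shows that $\Pr(\Lambda>n)\asymp n^{-\alpha}$ is regularly varying with index $-\alpha$.

The flags of nodes born after the tagged node are independent of the cavity degrees. So in the long run each step adds on average $(m-1)q^3$ triangles at the tagged node. Its triangle number after $j$ steps, divided by $j$, tends to this value almost surely. Let $F_n$ be the event that this ratio or $\kappa_j/j$ misses its limit by more than a fixed amount for some $j>n$. Then
$$\Pr(\Lambda>n,F_n)\le(\mathbb EW_n^2)^{1/2}\Pr(F_n)^{1/2}=o(n^{-\alpha}).$$
Since $K\le m+\Lambda$ and $T\le mK$, we conclude, with $\sigma=(m-1)q^2$, that
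$$\Pr(K>x)\sim\Pr(\Lambda>x/q)\asymp x^{-\alpha},\qquad\mathbb E[\,|T/K-\sigma|;K>x]=o(x^{-\alpha}).\tag{16}$$

By Karamata's theorem [15], $\mathbb E[K^s;K\le d]\sim\frac\alpha{s-\alpha}d^s\Pr(K>d)$ for $s>\alpha$. Integration by parts shows that this truncated moment is of order $\ln d$ for $s=\alpha$, and converges for $s<\alpha$. Now $\Gamma(K+\theta)/\Gamma(K)\sim K^\theta$, so the denominator in (14) is governed by $s=\theta$. The numerator converges to a positive limit if $\theta+1<\alpha$. Otherwise it is asymptotic to $\sigma\,\mathbb E[K^{\theta+1};K\le d]$, because by (16)
$$\mathbb E[\,|T-\sigma K|K^\theta;K\le d]\le(\theta+1)\int_0^dx^\theta\,\mathbb E[\,|T/K-\sigma|;K>x]\,dx=o\Big(\int_1^dx^{\theta-\alpha}dx\Big).$$
The five cases of (3) follow.

Let us now derive (A). From here on, constants in $O(\cdot)$ are absolute. We may assume that $m$ is large, since $A$ can be increased. The idea is used twice: we prove a one-sided estimate, and an exact conservation law turns it into a two-sided one.

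We first show that $\mathbb EH^2=O(1)$ in the reduced model. Let $b=\lfloor m/4\rfloor$, and let $\Phi$ be the sum of the squares of the $b-1$ smallest active degrees. Let $B$ be the sum of the $b$ smallest of the $m+1$ degrees after stage (ii). The squares of these $b$ degrees add up to at most $\Phi+m^2+2B$, and stage (iii) removes on average at least $HB$. So $\Phi$ has drift at most $m^2+\mathbb E[(2-H)B]$.

If $H>3$, then $2-H\le-H/3$. If $H\le3$, the $b$-th smallest degree $k_*$ satisfies $1/3\le b/m+m/k_*$, so that $k_*\le12m$ and $B\le3m^2$. The drift is therefore at most $7m^2-\mathbb E[HB]/3$. Summing from the state $o$ and using $\Phi\ge0$ gives $\mathbb E[HB]\le21m^2$ in the stationary state. As $B\ge b^2H$ by Cauchy–Schwarz, $\mathbb EH^2=O(1)$.

Next we place the cavity chain inside the stationary reduced model, with one extra node that plays the role of a second-class particle [16]. At first the extra node is the tagged one. Common nodes receive the same links. If the reduced model deactivates a common node, the cavity chain removes it too. If it deactivates the extra node, the cavity chain removes a node drawn afresh by its own rule, and that node becomes the extra one. Both chains have the correct law.

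For $j\ge1$ the coupling gives $Y_j-H_j\le H_jY_j/m\le H_j$. Hence $Y_j\le H_j+2H_j^2/m$, and by (5)
$$\mathbb EY_j\le1+q+O(1/m).$$
Put $w=1-H_0/m$ and $X=\sum_{j=1}^nY_j/\kappa_j$. Then $\mathbb Ew\ge1-2/m$, and Jensen's inequality with weight $w$ gives
$$\Pr(\Lambda>n)\ge\mathbb E[we^{-X}]\ge\mathbb Ew\,\exp(-\mathbb EX/\mathbb Ew).$$
Take $n=\lfloor mx\rfloor$ and $u=q^{-1}\ln(1+qx)$. By (7), $\mathbb EX\le(1+q)u\,(1+O(1/m))$. Therefore
$$\Pr(\Lambda/m>x)\ge\big[1-O\big((1+u)/m\big)\big]\Pr(\zeta>x),$$
where $\zeta$ is defined by $\Pr(\zeta>x)=(1+qx)^{-1-1/q}=e^{-(1+q)u}$.

Both tails have integral 1, the first by (5). The integral of their absolute difference is thus twice that of its negative part. Since $dx=e^{qu}du$, we obtain
$$\int_0^\infty\big|\Pr(\Lambda/m>x)-\Pr(\zeta>x)\big|\,dx=O\Big(\frac1m\int_0^\infty(1+u)e^{-u}du\Big)=O(1/m).\tag{17}$$

It remains to count triangles, which is delicate because links and lifetimes are correlated. Run the reduced model for $N$ steps, and call the initial state together with the list of deactivated nodes its *history*. Each pair $(i,j)$, with $i$ active when $j\ge1$ is born, is a *potential link*. It has mark $\xi=1$ if the link is local, and $\xi=0$ otherwise. Given the initial state, the joint probability of the deactivations and the marks is $\prod q^\xi\mu^{1-\xi}$ times the product of the probabilities (1).

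Changing one mark from 0 to 1 multiplies this probability by $(q/\mu)\rho$, where $\rho$ is the effect of raising $k_i$ by one. No factor $H$ decreases, and the factor $1/k_i$ occurs at most once, so $\rho\ge m/(m+1)$. Given the history and all other marks, a mark thus equals 1 with probability at least
$$q'=qm/(m+\mu)\ge q-1/m.$$
Revealing the marks one at a time, in the standard way [17], we construct marks $\xi'\le\xi$ that are independent Bernoulli($q'$) variables and independent of the history. Let $K'$ and $T'$ refer to the thinned graph, with each node still starting from degree $m$. The marks $\xi$ have mean $q$, so on average at most one link per step is lost.

To bound the loss of triangles, let $Q$ be the number of links among the $m$ active nodes. A step closes on average $q^2\mathbb EQ$ triangles. Consider a potential link $(i,j)$ and the event $F$ that both nodes are active after step $N$. On $F$ the factor $1/k_i$ does not occur. Evaluating in the configuration with $\xi=1$,
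$$1-\frac1\rho=1-\prod_{t=j}^N\Big(1+\frac{H_t}{k_i(t)(k_i(t)-1)}\Big)^{-1}\le\sum_{t=j}^N\frac{p_i(t)}{k_i(t)-1}.$$
The definition of $\rho$ gives $\mathbb E[\xi-q;F]=\mu\,\mathbb E[\xi(1-1/\rho);F]$.

Because $p_i\ge1/(k_i+1)$, the quantity $k_i+1$, set to zero at deactivation, has drift at most $-\mu$ while $i$ is active. So a node of degree $k$ survives on average at most $(k+1)/\mu$ further rounds. Sum over the pairs, use that each $i$ has fewer than $m$ active partners, and let $N\to\infty$. By stationarity,
$$\mathbb EQ-q\binom m2\le\mu m\,\mathbb E\sum_i\frac{p_i}{k_i-1}\,\frac{k_i+1}\mu\le3m.$$
The thinned graph has $q'^3\binom m2N-o(N)$ triangles on average. Hence only $O(m)$ triangles per step are lost, and
$$\mathbb ET=3q^3\binom m2+O(m).\tag{18}$$

By (13), (14) and $D\ge K\ge m$, we have $C=\frac2{1+\mu}\mathbb E[T/K^2]+O(1/m)$. Moreover, since $T'\le K'^2/2$,
$$\Big|\frac T{K^2}-\frac{T'}{K'^2}\Big|\le\frac{T-T'}{m^2}+\frac{K-K'}m.$$
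Averaged over the nodes, the right side has mean $O(1/m)$. So we may compute in the thinned graph, discarding the $o(N)$ nodes affected by the two ends of the time interval.

A node lies in $\binom m2+(m-1)\Lambda$ triangles of potential links. Each is present with probability $q'^3$, and contains $r\in\{0,1,2\}$ links from younger nodes to the node in question. Given the history and the presence of that triangle, $K'=m+r+\mathrm{Bin}(\Lambda-r,q')$. Then (7) yields
$$\mathbb E\Big[\frac{2T'}{K'^2}\,\Big|\,\text{history}\Big]=\chi(\Lambda/m)\,(1+O(1/m)),\qquad\chi(x)=\frac{q^3(1+2x)}{(1+qx)^2}.$$
Here $0\le\chi\le1$ and $|\chi'|\le4$, so (17) gives $C=\mathbb E\chi(\zeta)/(1+\mu)+O(1/m)$. Finally $\mathbb E(1+q\zeta)^{-j}=(1+q)/(1+q+jq)$, whence
$$\mathbb E\chi(\zeta)=q^2(1+q)\Big[\frac{q-2}{1+3q}+\frac2{1+2q}\Big]=\frac{q^3(1+q)(3+2q)}{(1+2q)(1+3q)}.$$
Substituting $q=1-\mu$ proves (2).

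Consider last the transitivity (C). By (11) and $T_l\le mk_l$, the triangle numbers are uniformly integrable, so $N^{-1}\sum_lT_l\to\mathbb ET$, which is positive and finite. The condition $\mu>1/(m+1)$ is equivalent to $\alpha>2$. If it fails, (16) gives $\mathbb ED^2\ge\mathbb EK^2=\infty$. Then $N^{-1}\sum_lk_l(k_l-1)$ diverges and $C_\triangle=0$. If it holds, (11) applies with some $s>2$, because $\theta>2$. With (13),
$$C_\triangle=\frac{2\,\mathbb ET}{\mathbb E[D(D-1)]}=\frac{2\,\mathbb ET}{\mathbb E[K(K+1)]/q-4m}>0.$$
Now fix $\mu$ and let $m\to\infty$. By (17) and the law of large numbers, $K/m=\kappa_\Lambda/m$ tends in law to $1+q\zeta$. By (10) the second moments converge, so $\mathbb EK^2/m^2\to(1+q)/\mu$. Together with (18) this gives $C_\triangle\to3\mu q^4/(1+q)$, which is (4).

In summary, we have extended the calculation of Ref. [3] from the two ends of the cross-over to all of it, with a controlled error and without assuming a degree distribution. The three measures of clustering respond differently to random links. For large $m$ the clustering coefficient falls from $5/6$ to zero, whereas the transitivity first rises from zero. The exponent of the spectrum moves from 1 to 2, because nodes that are hubs through long activity give way to nodes that are hubs through age, and only the former collect triangles in proportion to their degree. All statements take $N\to\infty$ first. At fixed $m$ the coefficient is given exactly by (14) but in closed form only up to the error in (2), whose constant we have not optimized.

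---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[3] K. Klemm and V. M. Eguíluz, Phys. Rev. E **65**, 057102 (2002); cond-mat/0107607.

[4] K. Klemm and V. M. Eguíluz, Phys. Rev. E **65**, 036123 (2002).

[5] A. Fronczak, P. Fronczak and J. A. Hołyst, cond-mat/0306255.

[6] B. Bollobás and O. Riordan, in *Handbook of Graphs and Networks* (Wiley-VCH, 2003).

[7] A. Vázquez, M. Boguñá, Y. Moreno, R. Pastor-Satorras and A. Vespignani, Phys. Rev. E **67**, 046111 (2003).

[8] L. Tian, C.-P. Zhu, D.-N. Shi, Z.-M. Gu and T. Zhou, cond-mat/0609264.

[9] L. Ostroumova, A. Ryabchenko and E. Samosvat, arXiv:1205.3015.

[10] A. Krot and L. Ostroumova Prokhorenkova, arXiv:1507.07771.

[11] M. Bloznelis and L. Leskelä, arXiv:1912.13404.

[12] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).

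[13] J. D. C. Little, Oper. Res. **9**, 383 (1961).

[14] S. N. Dorogovtsev, J. F. F. Mendes and A. N. Samukhin, Phys. Rev. Lett. **85**, 4633 (2000).

[15] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

[16] T. M. Liggett, *Stochastic Interacting Systems* (Springer, 1999).

[17] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).
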